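\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\GEN}{\mathrm{GEN}}
\newcommand{\DE}{\mathrm{DE}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{Tight bounds for semantic-incremental branching programs solving GEN}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wehr \cite{Weh11} proved that deterministic semantic-incremental branching programs solving the $m$-element GEN problem need $2^{\Omega(m/\log m)}$ states, and asked for a superpolynomial bound in the nondeterministic case. We prove a lower bound of $2^{\Omega(m\log\log m/\log m)}$ that holds with or without nondeterminism. We also match it with a deterministic syntactic-incremental program, so the exponent is determined up to a constant factor in all four incremental models. The gain comes from a strengthening of the Paul--Tarjan--Celoni pebbling theorem that controls where the pebbles lie as well as how many there are. For the other model in Wehr's open problem, nondeterministic thrifty programs, we prove a lower bound of $2^{\Omega(\sqrt n)}$ on $n$-node dags of bounded indegree, and show that the conjectured bound for trees is false.
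\end{abstract}

\tableofcontents

\section{How to read this paper}
Section \ref{s:intro} states the results, using terms that are defined in Section \ref{s:defs}. The main lower bound is outlined in Section \ref{s:outline} and proved in Sections \ref{s:peb} and \ref{s:lb}. Section \ref{s:ub} shows that it is optimal. Sections \ref{s:thrifty} and \ref{s:trees} concern thrifty programs, and the main result does not depend on them.

\section{Introduction}\label{s:intro}
Write $[m]=\{1,\dots,m\}$. The problem $\GEN[m]$ asks, for a table $T:[m]\times[m]\to[m]$, whether $m$ can be obtained from $1$ by repeated use of $T$. A branching program (BP) reads the table one entry $(x,y)$ at a time. An incremental BP, as defined by G\'al, Kouck\'y and McKenzie \cite{GKM08}, may read $(x,y)$ only when each of $x$ and $y$ is $1$ or an answer it has already seen. The \emph{syntactic} model imposes this on all paths from the start state, and the \emph{semantic} model only on those that some input follows.

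The best previous lower bounds we know of are $2^{\Omega(m/\log m)}$, for syntactic programs \cite{GKM08} and for deterministic semantic programs \cite{Weh11}. Our main result is Corollary \ref{c:lb} together with Theorem \ref{t:ub}:
\begin{quote}
There are constants $c,C>0$ such that the following holds for all sufficiently large $m$. Every nondeterministic semantic-incremental BP solving $\GEN[m]$ has at least $2^{c\,m\log\log m/\log m}$ states, and some deterministic syntactic-incremental BP solves $\GEN[m]$ with at most $2^{C\,m\log\log m/\log m}$ states.
\end{quote}
The lower bound is for the strongest of the four models and the upper bound is for the weakest, so both apply to all four.

The open problem in \cite{Weh11} asks for superpolynomial lower bounds for nondeterministic semantic-incremental BPs or for nondeterministic thrifty BPs evaluating dags. The main result settles the first case and Theorem \ref{t:thrifty} settles the second. Theorem \ref{t:trees} shows that for binary trees of fixed height, the second model needs only a polynomial number of states, of degree independent of the height.

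\section{Preliminaries / Outline}
\subsection{Definitions}\label{s:defs}
Logarithms are to base 2. We make no attempt to optimize constants.

\begin{defn}[$k$-way branching program]
A \emph{nondeterministic $k$-way BP} $B$ is a directed multigraph on a set of $|B|$ \emph{states}, one of which is the start state. The \emph{accept} state, and the \emph{reject} state if there is one, have no out-edges. Every other state \emph{queries} a $[k]$-valued input variable, and its out-edges carry labels from $[k]$. An input \emph{follows} an edge if the label equals its value of the queried variable. A \emph{computation path} of an input is a path from the start state all of whose edges it follows; the path need not be maximal. The input is accepted if one of its computation paths ends in the accept state. $B$ \emph{solves} a problem if it accepts exactly the YES instances. It is \emph{deterministic} if each querying state has exactly one out-edge with each label.
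\end{defn}

\begin{defn}[incremental]
Consider an $m$-way BP whose variables are the entries of a $\GEN[m]$ table. A path from the start state is \emph{incremental} if, whenever one of its states queries $(x,y)$, each of $x,y$ is $1$ or the label of an earlier edge of the path. The BP is \emph{syntactic-incremental} if all paths from the start state are incremental, and \emph{semantic-incremental} if all computation paths of all inputs are. We call it \emph{weakly incremental} if all accepting computation paths are.
\end{defn}

\begin{defn}[pebbling]
Arcs of a dag lead from \emph{children} to \emph{parents}, and a \emph{leaf} is a node without children. A \emph{pebbling} is a sequence of node sets $C_0,C_1,\dots,C_\tau$ such that, whenever $v\in C_t\setminus C_{t-1}$, all children of $v$ lie in $C_{t-1}$. In that case $v$ is \emph{placed} at time $t$. A node is \emph{placed in} the interval $[s,t]$ if it is placed at one of the times $s+1,\dots,t$, and is \emph{visited in} $[s,t]$ if it lies in $C_s\cup\dots\cup C_t$.
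\end{defn}
The restriction of a pebbling to a subgraph is a pebbling of that subgraph.

\begin{defn}[term dag, bottleneck family]
A \emph{term dag} has indegree at most 2, exactly one leaf $\ell$, a distinguished \emph{target} $\rho\ne\ell$, and no two non-leaf nodes with the same set of children. For $p\ge1$, a \emph{$p$-bottleneck family} for it is a family $\cP$ of $p$-element node sets, none containing $\ell$ or $\rho$, with the following property. Every pebbling that has $C_0\subseteq\{\ell\}$ and visits $\rho$ satisfies $P\subseteq C_t$ for some $P\in\cP$ and some $t$.
\end{defn}

\begin{defn}[dag evaluation, thrifty]
Let $G$ be a \emph{rooted} dag, that is, one with a unique sink, called the root. The problem $\DE_G(k)$ has a $[k]$-valued variable $f_u(\vec a)$ for every node $u$ and every $\vec a\in[k]^r$, where $r$ is the number of children of $u$. In particular, a leaf has one variable. Given an input, the \emph{thrifty variable} of $u$ is the $f_u(\vec a)$ in which $\vec a$ lists the values of the children of $u$, and the \emph{value} of $u$ is the value of that variable. The answer is YES iff the root has value 1. A BP solving $\DE_G(k)$ is \emph{thrifty} if every accepting computation path of every input queries only thrifty variables of that input.
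\end{defn}

\subsection{Outline of proof}\label{s:outline}
The argument of \cite{Weh11} reserves about $k$ elements of $[m]$ for each node of an $n$-node dag, and gives $k^p$ states when the dag needs $p$ pebbles. Since $m=\Theta(kn)$ and $p=O(n/\log n)$ \cite{HPV77}, no choice of dag or of $k$ takes the exponent past $O(m/\log m)$.

We instead let all nodes share one pool of elements, by labelling a dag on $n\le m/2$ nodes with a random injection into $[m]$. Remembering the labels of $p$ given nodes then costs about $p\log(m/p)$ bits, which is $\Theta(p\log\log m)$ when $p=\Theta(m/\log m)$. The obstacle is that the program may choose which nodes to pebble. There are $\binom np$ choices, and this cancels the gain. Theorem \ref{t:peb} removes the obstacle: it gives dags with a $p$-bottleneck family of only $2^{O(p)}$ sets, where $p=\Omega(n/\log n)$. Theorem \ref{t:transfer} turns any bottleneck family into a lower bound on states. It works by joining two computation paths at a common state, so nondeterminism does not affect it.

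\subsection{Remarks on earlier proofs}
The recursive graphs and the induction on time intervals in Theorem \ref{t:peb} are modelled on those of Paul, Tarjan and Celoni \cite{PTC77}. The new element is that the induction counts only pebbles in densely pebbled parts of the graph. In Theorem \ref{t:transfer}, random relabelling comes from the symmetrization argument of \cite{GKM08}. Reading a pebbling off a computation path and counting inputs per critical state come from \cite{CMWBS12,Weh11}. Theorem \ref{t:ub} combines reversible pebbling \cite{DT85,Cha13} with universal traversal sequences \cite{AKLLR79}. Potechin \cite{Pot09} uses reversible pebbling in a similar way for directed connectivity.

Earlier lower bounds for nondeterministic thrifty BPs assume height at most four \cite{CMWBS12}, or a further restriction such as read-once, null-path-free or bitwise independent \cite{KS13,Liu13}. Joining computation paths is also the method of \cite{Liu13}. The doubling step in Theorem \ref{t:thrifty} resembles the time--space tradeoffs for stacked superconcentrators \cite{LT82}. Theorem \ref{t:trees} reuses registers in the manner of Ben-Or and Cleve \cite{BC92} and of Cook and Mertz \cite{CM24}, whose small programs for tree evaluation are not thrifty. Its encoding by squared lengths goes back to Behrend \cite{Beh46}, and inner-product encodings were used for tree evaluation in \cite{HPR26}.

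\section{Results}
\subsection{Dags with Small Bottleneck Families}\label{s:peb}
Fix $d=3072$ and $b=3d+1$. We need a standard expander.

\begin{lemma}\label{l:exp}
Let $U,W$ be nonempty finite sets with $|U|\le2|W|$. Each element of $W$ can be given a list of $d$ \emph{neighbours} in $U$, with repetitions allowed, so that any set of at least $|W|/32$ elements of $W$ has at least $31|U|/32$ distinct neighbours.
\end{lemma}
\begin{proof}
Choose all neighbours uniformly and independently. The choice fails only if some set of at least $|W|/32$ elements of $W$ has no neighbour in some set of more than $|U|/32$ elements of $U$. This has probability at most $2^{|U|+|W|}(31/32)^{d|W|/32}\le(8e^{-3})^{|W|}<1$.
\end{proof}

\begin{theorem}\label{t:peb}
Let $i\ge5$ and $N=2^i$. There is a term dag with at most $b(i+1)N$ nodes that has an $(N/32)$-bottleneck family of at most $2^{bN}$ sets.
\end{theorem}
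\begin{proof}
Given node sets $U,W$, a \emph{connector} $U\Rightarrow W$ is built from Lemma \ref{l:exp} as follows. For each $v\in W$, add new nodes $c_0,\dots,c_d$, called the \emph{feeder} of $v$. Add the arcs $c_0\to c_1\to\dots\to c_d\to v$, and for each $j\in[d]$ an arc from the $j$-th neighbour of $v$ to $c_j$.

For every $i\ge0$ we define a dag $G_i$ of \emph{width} $N=2^i$, with $N$ \emph{inputs}, $N$ \emph{outputs}, and a set of nodes called its \emph{block}. $G_0$ is one arc from an input to an output, and its block consists of both nodes. For $i\ge1$, take disjoint copies $G',G''$ of $G_{i-1}$, with inputs $X',X''$ and outputs $Y',Y''$. Add $N$ new inputs $X$ and $N$ new outputs $Y$, a perfect matching of arcs from $X$ to $Y$, and the four connectors
\[
X\Rightarrow X',\qquad X\Rightarrow X'',\qquad Y'\Rightarrow X'',\qquad Y''\Rightarrow Y .
\]
The block of $G_i$ consists of $X,Y,X',Y',X'',Y''$ and the feeders of these four connectors. It has $4N+\frac52(d+1)N\le3dN$ nodes. By induction, $G_i$ has indegree at most 2 and at most $3d(i+1)N$ nodes.

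Given a pebbling, call a copy of $G_j$ \emph{heavy} at time $t$ if $C_t$ contains at least $2^j/32$ nodes of its block. Call it \emph{loaded} at time $t$ if it is heavy, or if $j\ge1$ and both of its copies of $G_{j-1}$ are loaded. Most of the work is in the next lemma.

\begin{lemma}\label{l:loaded}
Let $i\ge0$ and $N=2^i$. Suppose a pebbling of $G_i$ places at least $N/2$ distinct outputs in the interval $[s_*,t_*]$. Then there is a subinterval in which at least $N/4$ inputs are visited and $G_i$ is loaded at all times.
\end{lemma}

Before proving it, we deduce the theorem. Let $i\ge5$. Obtain $H$ from $G_i$ by adding a node $\ell$, a directed path from $\ell$ through all leaves of $G_i$, and a complete binary tree whose leaves are the outputs of $G_i$. The target $\rho$ is the root of this tree. We have added $N$ nodes, so $H$ has at most $b(i+1)N$.

To see that $H$ is a term dag, note that within $G_i$ every non-leaf node has a child with no other parent. This child is a feeder node or the input of a copy of $G_0$. So the non-leaf nodes of $G_i$ have distinct child sets, and none of these sets is a single leaf of $G_i$. The child sets created by the new path are distinct singletons consisting of $\ell$ or a leaf of $G_i$. The children of the new tree nodes have no other parents.

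A \emph{cover} of a copy $G$ is either $\{G\}$ or, if $G$ has two subcopies, the union of a cover of each. The members of a cover of $G_i$ are pairwise disjoint and their widths sum to $N$. Their blocks therefore contain at most $3dN$ nodes in total. The number $a_i$ of covers satisfies $a_0=1$ and $a_i=1+a_{i-1}^2$, so $a_i\le2^{N-1}$. Let $\cP$ consist of all $(N/32)$-element sets that lie within the union of the blocks of some one cover. Then $|\cP|\le2^N\cdot2^{3dN}=2^{bN}$.

A pebbling of $H$ that has $C_0\subseteq\{\ell\}$ and visits $\rho$ must place every output of $G_i$. By Lemma \ref{l:loaded}, $G_i$ is loaded at some time $t$. At that time some cover consists of heavy copies, and their blocks contain at least $N/32$ nodes of $C_t$. Thus $C_t$ contains a member of $\cP$, as required.

\medskip\noindent\emph{Proof of Lemma \ref{l:loaded}.}
We use induction on $i$. For $i=0$, take the single time just before the output is placed. The input is pebbled then, so $G_0$ is heavy.

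Let $i\ge1$, and suppose that no subinterval has the required property. Call a time \emph{light} if $G_i$ is not heavy at that time. Heavy implies loaded, so:
\begin{equation}\label{e:light}
\text{every subinterval of $[s_*,t_*]$ in which at least $N/4$ inputs are visited contains a light time.}
\end{equation}
Let $r_0$ be the first time such that at least $N/4$ outputs are placed in $[s_*,r_0]$. Because of the matching, at least $N/4$ inputs are visited in $[s_*,r_0]$, so this interval contains a light time $s_0$. At least $N/4$ outputs are placed at time $r_0$ or later in $[s_*,t_*]$, and these are visited in $[s_0,t_*]$. We need two observations.

\smallskip
(A) \emph{Let $U\Rightarrow W$ be one of the four connectors and let $s$ be light. If at least $N/16$ nodes of $W$ are visited in $[s,t]$, then at least half of $U$ is placed in $[s,t]$.}

Fewer than $N/32$ nodes of the block are pebbled at time $s$. So at least $N/32\ge|W|/32$ of the visited nodes $v\in W$ have no pebble on $v$ or its feeder at time $s$. Such a $v$ is placed in $[s,t]$. Hence so are $c_d,\dots,c_1$, and all neighbours of $v$ are visited in $[s,t]$. By Lemma \ref{l:exp}, at least $31|U|/32$ nodes of $U$ are visited. Fewer than $N/32\le|U|/16$ of them lie in $C_s$, and the others are placed in $[s,t]$.

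\smallskip
(B) \emph{Let $W$ be $X'$ or $X''$, and suppose at least $N/8$ nodes of $W$ are visited in $[s,t]\subseteq[s_0,t_*]$. Then there is a light time $s'\in[s,t]$ such that at least $N/16$ nodes of $W$ are visited in $[s',t]$.}

Let $r$ be the first time such that at least $N/16$ nodes of $W$ are visited in $[s,r]$. At least $N/16$ are then also visited in $[r,t]$. Let $s'$ be the last light time not after $r$; it exists and satisfies $s'\ge s_0$. It suffices to show that $s'\ge s$. If $s'<s$, apply (A) to $X\Rightarrow W$ and $[s',r]$. At least $N/2$ inputs are placed in $[s',r]$, and so are visited in $[s'+1,r]$. That interval has no light time, contradicting (\ref{e:light}).

\smallskip
Now we pass backwards through the graph.
\begin{enumerate}
\item By (A) for $Y''\Rightarrow Y$, at least half of $Y''$ is placed in $[s_0,t_*]$. By induction there is an interval $J''\subseteq[s_0,t_*]$ in which $G''$ is always loaded and at least $N/8$ nodes of $X''$ are visited.
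\item By (B), followed by (A) for $Y'\Rightarrow X''$, at least half of $Y'$ is placed in $J''$. By induction there is an interval $J'\subseteq J''$ in which $G'$ is always loaded and at least $N/8$ nodes of $X'$ are visited.
\item By (B), followed by (A) for $X\Rightarrow X'$, at least half of $X$ is placed in $J'$.
\end{enumerate}
Both $G'$ and $G''$ are loaded throughout $J'$, so $G_i$ is too. Thus $J'$ has the required property, a contradiction. This proves the lemma and the theorem.
\end{proof}

\subsection{Lower Bound for Semantic-incremental BPs}\label{s:lb}
\begin{theorem}\label{t:transfer}
Suppose a term dag with $n<m$ nodes has a $p$-bottleneck family $\cP$. Then every nondeterministic semantic-incremental BP $B$ solving $\GEN[m]$ satisfies
\[
|B|\ \ge\ \frac1{|\cP|}\left(\frac{m-n}{p}\right)^{p}.
\]
\end{theorem}
\begin{proof}
Let $V$ be the node set. List the children of each $u\ne\ell$ as an ordered pair $(u_1,u_2)$, with $u_1=u_2$ if there is only one child. Different nodes have different pairs. A \emph{labelling} is an injection $\lambda:V\to[m]$ with $\lambda(\ell)=1$ and $\lambda(\rho)=m$. Define a table by
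\[
T_\lambda(\lambda(u_1),\lambda(u_2))=\lambda(u)\qquad(u\ne\ell),
\]
with all other entries equal to $1$. The elements generated from $1$ are exactly those of $\lambda(V)$, so $T_\lambda$ is a YES instance. Fix an accepting computation path $\pi_\lambda$ for it, with states $q_0,q_1,\dots$. Its \emph{step} $t$ consists of the query at $q_{t-1}$ and the edge to $q_t$.

Say that a step \emph{uses} $v$ if $\lambda(v)$ is one of the two coordinates of its query. Say that it \emph{computes} $u$ if its query is $(\lambda(u_1),\lambda(u_2))$. Define
\[
C_t=\{v:\ \text{some step $t'>t$ uses $v$, and no step strictly between $t$ and $t'$ computes $v$}\}.
\]
If $v\in C_t\setminus C_{t-1}$, then step $t$ computes $v$. That step uses the children of $v$, so they lie in $C_{t-1}$. Hence the $C_t$ form a pebbling. Since $\pi_\lambda$ is incremental, every $v\ne\ell$ is computed before it is first used, so $C_0\subseteq\{\ell\}$.

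Some step $t^*$ computes $\rho$. Otherwise we could change the only entry equal to $m$ into $1$ and obtain an accepted NO instance. Then $C_0,\dots,C_{t^*-1},\{\rho\}$ is a pebbling that visits $\rho$. Since members of $\cP$ are nonempty and omit $\rho$, there are $t<t^*$ and $P\in\cP$ with $P\subseteq C_t$. Choose such $t$ and $P$, and call $(q_t,P)$ the \emph{tag} of $\lambda$.

\begin{lemma}\label{l:splice}
Let $\lambda\ne\mu$ be labellings that have the same tag $(q,P)$ and agree outside $P$. Then some $v$ with $\mu(v)\ne\lambda(v)$ has $\mu(v)\in\lambda(V)$.
\end{lemma}
\begin{proof}
Let $\Delta\subseteq P$ be the nonempty set of nodes on which they differ. Steps and sets $C_t$ below refer to $\pi_\mu$, and $t$ is the time that defines the tag of $\mu$. Since $\Delta\subseteq C_t$, there is a first step $t'>t$ that uses a node of $\Delta$. Call that node $v$.

We claim that $T_\lambda$ follows the edge of every step $j$ with $t<j<t'$. Since $\pi_\mu$ is incremental, step $j$ queries $(\mu(w),\mu(w'))$ for some nodes $w,w'$. These lie outside $\Delta$, so the query is also $(\lambda(w),\lambda(w'))$. If $(w,w')$ is not the pair of any node, both tables answer $1$. Otherwise step $j$ computes some node $u$. A node of $C_t$ is used again before it is next computed, and no node of $\Delta$ is used in steps $t+1,\dots,j$. So $u\notin\Delta$, and both tables answer $\mu(u)=\lambda(u)$. This proves the claim.

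It follows that $T_\lambda$ has a computation path that runs along $\pi_\lambda$ to $q$, and then along $\pi_\mu$ to the state that makes the query of step $t'$. One coordinate of that query is $\mu(v)$. As $B$ is semantic-incremental, $\mu(v)$ is $1$ or an entry of $T_\lambda$. In either case it lies in $\lambda(V)$.
\end{proof}

Fix $(q,P)$ and let $K=\lfloor(m-n+p)/p\rfloor\ge(m-n)/p$. A uniformly random labelling can be drawn in three stages.
\begin{enumerate}
\item Label $V\setminus P$ uniformly at random, with $\ell\mapsto1$ and $\rho\mapsto m$. This leaves $m-n+p$ unused elements.
\item From the unused elements, choose pairwise disjoint $K$-element sets $L_v$, for $v\in P$, uniformly at random.
\item Label each $v\in P$ with a uniformly random element of $L_v$.
\end{enumerate}
Condition on the first two stages, and let $\lambda,\mu$ be two of the $K^p$ outcomes. If $\mu(v)\ne\lambda(v)$, then $\mu(v)\notin\lambda(V)$, because $\lambda(v)$ is the only element of $L_v$ in $\lambda(V)$. By Lemma \ref{l:splice}, at most one outcome has tag $(q,P)$. So each tag has probability at most $K^{-p}$. Every labelling has a tag, and hence $|B|\,|\cP|\,K^{-p}\ge1$.
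\end{proof}

\begin{cor}\label{c:lb}
For some $c>0$ and all sufficiently large $m$, every nondeterministic semantic-incremental BP solving $\GEN[m]$ has at least $2^{c\,m\log\log m/\log m}$ states.
\end{cor}
\begin{proof}
Let $i$ be the largest integer with $b(i+1)2^i\le m/2$, and let $N=2^i$. Then $i=\Theta(\log m)$ and $N=\Theta(m/\log m)$. Apply Theorem \ref{t:transfer} to the dag of Theorem \ref{t:peb}, with $p=N/32$. We have $(m-n)/p\ge16m/N\ge i$, so
\[
\log|B|\ \ge\ N\left(\frac{\log i}{32}-b\right)=\Omega\!\left(\frac{m\log\log m}{\log m}\right).\qedhere
\]
\end{proof}

\subsection{Upper Bound for Syntactic-incremental BPs}\label{s:ub}
Dymond and Tompa \cite{DT85} showed that their two-person pebble game can be won in $O(n/\log n)$ rounds on every $n$-node dag of bounded indegree. Chan \cite{Cha13} showed that the cost of that game equals the reversible pebbling cost. We use the following consequence.

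\begin{fact}\label{f:rev}
In any rooted dag with $n\ge2$ nodes and indegree at most 2, one can pass from the empty set to a set containing the root through sets of size $O(n/\log n)$, where each move adds or removes one node all of whose children are in the current set.
\end{fact}

\begin{theorem}\label{t:ub}
$\GEN[m]$ is solved by a deterministic syntactic-incremental BP with $2^{O(m\log\log m/\log m)}$ states.
\end{theorem}
\begin{proof}
Let $m$ be large, and let $p=\Theta(m/\log m)$ be an integer that bounds the set sizes in Fact \ref{f:rev} for all dags with at most $m$ nodes. Put
\[
\cS=\{S\subseteq[m]:1\in S,\ |S|\le p+1\},\qquad M=|\cS|\le(em/p)^p=2^{O(m\log\log m/\log m)}.
\]
Given a table $T$ and $x,y\in[m]$, let $z=T(x,y)$ and define $\sigma_{x,y}:\cS\to\cS$ as follows. If $x,y\in S$, $z\notin\{1,x,y\}$ and $S\triangle\{z\}\in\cS$, then $\sigma_{x,y}(S)=S\triangle\{z\}$. Otherwise $\sigma_{x,y}(S)=S$. Each $\sigma_{x,y}$ is an involution, so these maps define an undirected $m^2$-regular multigraph on $\cS$. Let $\Gamma_T$ be the component of $\{1\}$.

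Every set in $\Gamma_T$ consists of generated elements. Conversely, suppose $T$ is a YES instance. Order the generated elements by time of generation, and give each $z\ne1$ as children earlier elements $x,y$ with $T(x,y)=z$. Keep only the elements with a path to $m$. Apply Fact \ref{f:rev} to this dag and add $1$ to every set. This gives a walk in $\Gamma_T$ to a set containing $m$. So $T$ is a YES instance iff some set in $\Gamma_T$ contains $m$.

Next we find one walk that works for all tables, as in \cite{AKLLR79}. Choose pairs $(x_j,y_j)$ uniformly and independently, and apply the maps $\sigma_{x_j,y_j}$ in turn. The uniform distribution on $\Gamma_T$ is stationary, so the expected return time to any vertex is at most $M$. A step goes to any given neighbour with probability at least $m^{-2}$, so the expected time to reach a vertex from a neighbour is at most $Mm^2$. The expected time to reach it from anywhere in $\Gamma_T$ is therefore at most $M^2m^2$. By Markov's inequality applied to $m^3$ consecutive stretches, a walk of length $L=2M^2m^5$ misses a given vertex with probability at most $2^{-m^3}$. There are only $m^{m^2}<2^{m^3}$ tables. Hence some fixed sequence of $L$ pairs leads from $\{1\}$ to a set containing $m$, at some point, on every YES instance.

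The program has states $(j,S)$ for $1\le j\le L$ and $S\in\cS$, and starts at $(1,\{1\})$. If $x_j,y_j\in S$, then $(j,S)$ queries $(x_j,y_j)$, and the answer determines $S'=\sigma_{x_j,y_j}(S)$. Otherwise it queries $(1,1)$, ignores the answer and takes $S'=S$. It then accepts if $m\in S'$, rejects if $m\notin S'$ and $j=L$, and otherwise moves to $(j+1,S')$.

This program solves $\GEN[m]$ with at most $LM+2=O(M^3m^5)$ states. On any path from the start state, an element enters $S$ only as the label of an edge. So the program is syntactic-incremental.
\end{proof}

\subsection{Lower Bound for Nondeterministic Thrifty BPs}\label{s:thrifty}
Lemma \ref{l:splice} relies on a computation path that need not accept. Thriftiness constrains only accepting paths, so here we must leave a path and later rejoin it.

\begin{theorem}\label{t:thrifty}
For every power of two $w\ge32$ there is a rooted dag $G$, with at most $2w^2$ nodes and indegree at most $d+1$, such that for all $k\ge2$ every nondeterministic thrifty BP $B$ solving $\DE_G(k)$ has at least $2^{w/8}/\sqrt w$ states.
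\end{theorem}
\begin{proof}
Take layers $V_0,\dots,V_w$ of $w$ nodes each. For $j\ge1$, give each node of $V_j$ as children its partner under a perfect matching with $V_{j-1}$ and its neighbours in $V_{j-1}$ from Lemma \ref{l:exp}. Add a complete binary tree whose leaves are $V_w$. Its root is the root of $G$.

An \emph{assignment} $\alpha$ gives each node a value in $[k]$, with value 1 at the root. Let $I_\alpha$ be the input that has these node values and in which all non-thrifty variables equal 1. Fix an accepting computation path $\pi_\alpha$ of $I_\alpha$ that repeats no state. A \emph{segment} is a run of consecutive steps of $\pi_\alpha$. It \emph{reads} $u$ if it queries the thrifty variable of $u$, and it \emph{exposes} $v$ if it reads a parent of $v$ but does not read $v$.

The whole path reads the root, since otherwise changing the root's thrifty variable would give an accepted NO instance. It also exposes no node $v$. Otherwise, changing the thrifty variable of $v$ would leave the path accepting and make its query at a parent of $v$ non-thrifty. So $\pi_\alpha$ reads every node. There are now two cases.

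\smallskip
\emph{Case 1: for some $\alpha$, no segment exposes $7w/8$ nodes of one layer $V_j$ with $j<w$.}
We show by induction that a segment of $\pi_\alpha$ reading at least $w/32$ nodes of $V_j$ has at least $2^j$ steps. This is clear for $j=0$. For $j\ge1$, these nodes have at least $31w/32$ children in $V_{j-1}$. Fewer than $28w/32$ of the children are exposed, so more than $3w/32$ are read. The segment can therefore be cut into two segments that each read at least $w/32$ nodes of $V_{j-1}$, which completes the induction. Taking $j=w$ gives $|B|\ge2^w$.

\smallskip
\emph{Case 2: every $\pi_\alpha$ has a segment that exposes a set $P$ of $7w/8$ nodes of one layer $V_j$ with $j<w$.}
Tag $\alpha$ with $(q,q',P)$, where this segment runs from state $q$ to state $q'$. We claim that distinct assignments $\alpha,\beta$ with this tag cannot agree outside $P$.

Suppose they do. Obtain $I$ from $I_\alpha$ by giving every variable queried in the segment of $\pi_\beta$ its value under $I_\beta$. If such a variable is thrifty for $I_\alpha$, it belongs to a node $u$ that the segment reads. Then $u\notin P$, so the value written is $\beta(u)=\alpha(u)$ and nothing changes. Thus $I$ has node values $\alpha$, and it follows both $\pi_\alpha$ and the segment of $\pi_\beta$. It has an accepting path that takes $\pi_\alpha$ to $q$, that segment to $q'$, and the rest of $\pi_\alpha$. Choose $v\in P$ with $\alpha(v)\ne\beta(v)$. The segment queries a variable of a parent of $v$ with $\beta(v)$ in the position of $v$. This query is not thrifty for $I$, a contradiction.

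So each tag belongs to at most a $k^{-7w/8}$ fraction of the assignments. The number of tags is at most $|B|^2w\binom w{w/8}\le|B|^2w\,2^{5w/8}$. Hence $|B|^2w\ge2^{w/4}$.
\end{proof}

A version of the reduction in \cite{Weh11} now gives a bound for GEN that constrains only accepting paths.

\begin{cor}\label{c:weak}
Nondeterministic weakly incremental BPs solving $\GEN[m]$ have $2^{\Omega(\sqrt m)}$ states.
\end{cor}
\begin{proof}
Let $k=2$, and let $G$ be the dag of Theorem \ref{t:thrifty}, with nodes $u_1,\dots,u_n$. We name distinct elements of $[m]\setminus\{1\}$ by the symbols $\langle u,a\rangle$, for $a\in[2]$, and $[u;\vec a]$, for each string $\vec a$ over $[2]$ of length at most the indegree of $u$. There are $O(n)$ symbols, so we may take $w=\Theta(\sqrt m)$. Let $\langle\mathrm{root},1\rangle$ name $m$. For an input $I$ of $\DE_G(2)$, define $T^I$ by
\begin{align*}
T^I(1,1)&=[u_1;\,],\qquad T^I(1,[u_t;\,])=[u_{t+1};\,]\quad(t<n),\\
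T^I([u;a_1\dots a_j],\langle v,a\rangle)&=[u;a_1\dots a_ja]\quad\text{if $v$ is child number $j+1$ of $u$},\\
T^I([u;\vec a],[u;\vec a])&=\langle u,f_u(\vec a)\rangle\quad\text{if $\vec a$ has full length},
\end{align*}
with all other entries equal to 1. By induction along $G$, the element $\langle u,a\rangle$ is generated iff $u$ has value $a$, and $[u;\vec a]$ is generated iff $\vec a$ is a prefix of the list of values of the children of $u$.

Take a weakly incremental BP for $\GEN[m]$. Let each state that queries an entry of the last kind query $f_u(\vec a)$ instead. Relabel its edges $\langle u,a\rangle$ by $a$, and delete its other edges. Any other entry has a value $z$ that is independent of $I$. Let a state that queries it query a fixed leaf variable instead, replace each of its edges labelled $z$ by parallel edges labelled 1 and 2, and delete its other edges. The computation paths of $I$ now correspond to those of $T^I$, so the new BP solves $\DE_G(2)$. An incremental computation path queries only pairs of generated elements, so the new BP is thrifty. Apply Theorem \ref{t:thrifty}.
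\end{proof}

\subsection{Upper Bound for Nondeterministic Thrifty BPs on Trees}\label{s:trees}
Let $\mathcal T_h$ be the complete binary tree with $h$ levels. Its fractional pebbling number is $h/2+1$ \cite{Van13}, which suggested that nondeterministic thrifty BPs need $\Omega(k^{h/2+1})$ states to evaluate it (see \cite{CMWBS12} and \cite[Section 5]{Weh10}). The next theorem refutes this for every fixed $h\ge29$.

\begin{theorem}\label{t:trees}
For all $h,k\ge2$, a nondeterministic thrifty BP with $k^{15}(2\log k)^{O(h)}$ states finds the value of the root of $\mathcal T_h$, and in particular solves $\DE_{\mathcal T_h}(k)$.
\end{theorem}
\begin{proof}
Let $D\ge2$ be the least integer with $D^D\ge k$. Then $D\le2\log k$ and $D^D\le eDk$. Identify the elements of $[k]$ with distinct vectors in $\{0,\dots,D-1\}^D$. Working modulo $Q=D^3$, put
\[
\varphi(a)=(a,\|a\|^2,1),\qquad\psi(x)=(-2x,1,\|x\|^2).
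\]
Then $\varphi(a)\cdot\psi(x)=\|a-x\|^2$. As an integer this is less than $Q$, so it vanishes modulo $Q$ iff $a=x$.

The program has four registers in $\mathbb Z_Q^{D+2}$, two for the even levels of the tree and two for the odd levels. Each level also has two counters in $\mathbb Z_Q$ of its own. We define a procedure $\mathrm{Eval}(u,A)$, in which $A(x)$ is an action depending on a value $x\in[k]$. The action touches only the registers and counters of the level of the parent of $u$. For the root, it just records $x$ in a separate location.

If $u$ is a leaf, the procedure queries its value $x$ and performs $A(x)$. Otherwise let $v_1,v_2$ be the children of $u$, and let $R_1,R_2$ and $c_1,c_2$ be the registers and counters of its level. Set $c_1=c_2=0$ and proceed as follows.
\begin{enumerate}
\item For $j=1,2$, call $\mathrm{Eval}$ on $v_j$ with the action ``add $R_j\cdot\psi(x)$ to $c_j$, then add $\varphi(x)$ to $R_j$''.
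\item Guess $a_1,a_2\in[k]$, and subtract $\varphi(a_j)$ from $R_j$ for $j=1,2$. Query $z=f_u(a_1,a_2)$, perform $A(z)$, and forget $a_1,a_2,z$.
\item For $j=1,2$, call $\mathrm{Eval}$ on $v_j$ with the action ``subtract $R_j\cdot\psi(x)$ from $c_j$''.
\item Return if $c_1=c_2=0$, and abort the computation otherwise.
\end{enumerate}
We claim that, whatever the initial memory contents, some run of the call returns. Moreover, every run that returns makes only thrifty queries and has the same net effect as performing $A$ on the value of $u$, apart from the counters at the level of $u$ and below.

This is clear for leaves. For other nodes, let $x_j$ be the value of $v_j$ and $r_j$ the initial content of $R_j$. By induction the four subcalls can return, and when they do, their net effects are those of their actions on $x_j$. The action $A$ does not touch $R_j$ or $c_j$. So after step 3,
\[
c_j=r_j\cdot\psi(x_j)-\bigl(r_j+\varphi(x_j)-\varphi(a_j)\bigr)\cdot\psi(x_j)=\varphi(a_j)\cdot\psi(x_j).
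\]
The call therefore returns iff $a_1=x_1$ and $a_2=x_2$. In that case the query in step 2 is thrifty, $z$ is the value of $u$, and $R_1,R_2$ are restored. The memory that $A$ touches holds its initial contents when $A$ is performed, and step 3 leaves it unchanged. This proves the claim.

Run $\mathrm{Eval}$ on the root with all memory zero. If it returns, the recorded value is the value of the root; accept iff it is 1. The states of the BP are the configurations just before queries, and guesses become choices among edges with the same label. The registers have $Q^{4(D+2)}\le k^{12}D^{O(1)}$ possible contents, and the counters have $Q^{2h}$. There are $O(4^h)$ recursion stacks, each of which determines the current node and all pending actions. The current guesses and the recorded value contribute a factor $O(k^3)$. The total is $k^{15}D^{O(h)}$.
\end{proof}

\section{Open problems}
For nondeterministic weakly incremental BPs solving $\GEN[m]$, Corollary \ref{c:weak} and Theorem \ref{t:ub} leave the exponent between $\sqrt m$ and $m\log\log m/\log m$. What is its true order? For trees of growing height, can the factor $(2\log k)^{O(h)}$ in Theorem \ref{t:trees} be reduced to $2^{O(h)}$, at the cost of a larger constant power of $k$? A positive answer would put Tree Evaluation in nonuniform NL.

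\begin{thebibliography}{CMWBS12}\small
\bibitem[AKLLR79]{AKLLR79} R. Aleliunas, R. Karp, R. Lipton, L. Lov\'asz, C. Rackoff. Random walks, universal traversal sequences, and the complexity of maze problems. FOCS 1979.
\bibitem[BC92]{BC92} M. Ben-Or, R. Cleve. Computing algebraic formulas using a constant number of registers. \emph{SIAM J. Comput.} 21, 1992.
\bibitem[Beh46]{Beh46} F. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Nat. Acad. Sci.} 32, 1946.
\bibitem[Cha13]{Cha13} S. M. Chan. Just a pebble game. CCC 2013; ECCC TR13-042.
\bibitem[CM24]{CM24} J. Cook, I. Mertz. Tree evaluation is in space $O(\log n\cdot\log\log n)$. STOC 2024.
\bibitem[CMWBS12]{CMWBS12} S. Cook, P. McKenzie, D. Wehr, M. Braverman, R. Santhanam. Pebbles and branching programs for tree evaluation. \emph{ACM Trans. Comput. Theory} 3(2), 2012.
\bibitem[DT85]{DT85} P. Dymond, M. Tompa. Speedups of deterministic machines by synchronous parallel machines. \emph{J. Comput. System Sci.} 30, 1985.
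\bibitem[GKM08]{GKM08} A. G\'al, M. Kouck\'y, P. McKenzie. Incremental branching programs. \emph{Theory Comput. Syst.} 43, 2008.
\bibitem[HPR26]{HPR26} A. Henzinger, E. Pyne, S. Ragavan. Catalytic tree evaluation from matching vectors. arXiv:2602.14320.
\bibitem[HPV77]{HPV77} J. Hopcroft, W. Paul, L. Valiant. On time versus space. \emph{J. ACM} 24, 1977.
\bibitem[KS13]{KS13} B. Komarath, J. Sarma. Pebbling, entropy and branching program size lower bounds. arXiv:1301.1425.
\bibitem[Liu13]{Liu13} D. Liu. Pebbling arguments for tree evaluation. arXiv:1311.0293.
\bibitem[LT82]{LT82} T. Lengauer, R. Tarjan. Asymptotically tight bounds on time-space trade-offs in a pebble game. \emph{J. ACM} 29, 1982.
\bibitem[Pot09]{Pot09} A. Potechin. Bounds on monotone switching networks for directed connectivity. arXiv:0911.0664.
\bibitem[PTC77]{PTC77} W. Paul, R. Tarjan, J. Celoni. Space bounds for a game on graphs. \emph{Math. Systems Theory} 10, 1977.
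\bibitem[Van13]{Van13} F. Vanderzwet. Fractional pebbling game lower bounds. arXiv:1305.6376.
\bibitem[Weh10]{Weh10} D. Wehr. Pebbling and branching programs solving the tree evaluation problem. arXiv:1002.4676.
\bibitem[Weh11]{Weh11} D. Wehr. Lower bound for deterministic semantic-incremental branching programs solving GEN. arXiv:1101.2705.
\end{thebibliography}
\end{document}
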